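\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[all]{xy}
\usepackage{amssymb,mathrsfs,enumerate}

\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\def\C{\mathscr{C}}
\def\E{\mathscr{E}}
\def\W{\mathscr{W}}
\def\V{\mathscr{V}}
\def\KK{\mathsf{K}}
\def\LL{\mathbb{L}}
\def\yon{\mathsf{y}}
\def\mult{\mathsf{m}}
\def\ev{\mathsf{ev}}
\def\op{\mathit{op}}
\def\Vcat{\V\mbox{-}\mathsf{cat}}
\def\Vmod{\V\mbox{-}\mathsf{mod}}
\def\tensor{\otimes}
\def\mto{\nrightarrow}
\def\ol#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\Coll#1{\mathsf{Coll}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

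\begin{document}

\title[Relation lifting via presheaves]
{Relation lifting via presheaves, with a short proof of the extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the extension theorem of B\'{\i}lkov\'{a}, Kurz,
Petri\c{s}an and Velebil: a 2-functor on categories enriched in a commutative
quantale lifts to modules if and only if it preserves exact squares, and the
lifting is then unique. The Yoneda Lemma completes every span to an exact
square, and two such squares are all that the proof needs. It uses no collages,
cofibrations, factorisation systems or colimits of categories. The same
argument gives the universal property of the 2-category of modules.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A relation lifting makes a functor act on relations as well as on maps. In
coalgebra it provides a notion of bisimulation and the semantics of Moss's
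cover modality~\cite{moss}. A set functor extends to a locally monotone functor
on relations precisely when it preserves weak
pullbacks~\cite{barr,trnkova,ckw}.

B\'{\i}lkov\'{a}, Kurz, Petri\c{s}an and Velebil found the counterpart of this
fact for categories enriched in a commutative quantale $\V$, such as preorders
and generalised metric spaces. Relations become modules, and weak pullbacks
become the exact squares of Guitart~\cite{guitart}. Their main result, the
\emph{extension theorem} \cite[Corollary~5.11]{bkpv}, is the following.

\begin{quote}
\emph{A 2-functor $T:\Vcat\to\Vcat$ has a relation lifting
$\ol{T}:\Vmod\to\Vmod$ if and only if it preserves exact squares. The lifting
is then unique.}
\end{quote}

The difficulty is to construct a $\ol{T}$ that preserves composition.
In~\cite{bkpv} a module $R$ is represented by a particular cospan, its collage,
and $\ol{T}(R)$ is obtained by applying $T$ to that cospan. One must then
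relate the collage of $S\cdot R$ to the collages of $S$ and $R$. This is the
purpose of the cofibrations and the factorisation system in that paper. Even
the shortest version of the argument \cite[Propositions~5.6 and~5.7]{bkpv}
glues two collages by a cocomma object, computes its hom-objects, and embeds a
third collage in it. Identities and graphs are treated with further cocomma
squares.

We start instead from the Yoneda Lemma. It says that every module $R$ has the
form
$$
R=\yon^\diamond\cdot h_\diamond
$$
for exactly one functor $h$, where $\yon$ is the Yoneda embedding and the lower
and upper diamonds denote the graph of a functor and its right adjoint. For
$R=p_\diamond\cdot q^\diamond$ this equation is the very definition of an exact
square, so $T$ preserves it. One instance shows that $\ol{T}(R)$ can be
computed from \emph{any} cospan representing $R$. There is then no need to
identify a preferred cospan for $S\cdot R$, and a second instance shows that
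$\ol{T}$ preserves composition.

\subsection*{The level of generality}
Our hypotheses are those of~\cite{bkpv}: the commutative quantale $\V$ and the
2-functor $T$ are arbitrary. We also prove the more general universal property
\cite[Theorem~5.10]{bkpv}, since it takes no extra work. The proof relies on
presheaves over a small category forming a small category. This holds for every
quantale. It fails for a large base such as the category of sets, about which
we make no claim.

\subsection*{The structure of the paper}
Section~\ref{sec:modules} fixes notation and recalls the Yoneda Lemma.
Section~\ref{sec:lifting} contains the whole proof. A reader who knows modules
can go directly to Lemma~\ref{lem:square} and Proposition~\ref{prop:main}.
Section~\ref{sec:further}, on which the proof does not depend, recovers the two
other criteria for a lifting given in~\cite{bkpv}.

\subsection*{Related work}
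The formula $\ol{T}(R)=(T\yon)^\diamond\cdot(Th)_\diamond$ is due to
Akhvlediani, Clementino and Tholen~\cite[Section~3]{act}. They show that it
defines a \emph{lax} functor, which extends $T$ if $T$ preserves fully faithful
functors. Lax liftings were studied earlier by Worrell~\cite{worrell}.
Stubbe~\cite{stubbe}, Lai, Shen and Tholen~\cite{lst}, and Lai and
Tholen~\cite{lt} treat the formula over quantaloids and determine when it
preserves identities. Our equation~\eqref{eq:cospan} could be deduced, for
endofunctors, from the results of~\cite{lt} on flat lax extensions and
whiskering. We get it from one exact square, without proving lax functoriality
first.

Universal properties of the kind considered here, and the use of a
Beck-Chevalley equation to exchange the middle factors of a composite, come
from Hermida~\cite{hermida} and from~\cite{calco,bkpv}. For ordered structures
there are proofs using spans~\cite{calco,kmj}. They rest on a tabulation of
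relations that is unavailable over a general quantale. Our contribution is to
use the Yoneda factorisation itself as the exact square, and so to reduce the
strict theorem to the two computations in Proposition~\ref{prop:main}. We are
not aware of an earlier proof along these lines.

\section{The base category and the modules}
\label{sec:modules}

Everything in this section is standard. The notation follows~\cite{bkpv}.

Let $\V$ be a commutative quantale, that is, a complete lattice with a
commutative monoid structure $(\tensor,I)$ such that each $x\tensor{-}$ has a
right adjoint $[x,{-}]$. A \emph{category} $\A$ is a set of objects together
with elements $\A(a,a')$ of $\V$ satisfying
$$
I\leq\A(a,a),
\qquad
\A(a,a')\tensor\A(a',a'')\leq\A(a,a'').
$$
A \emph{functor} $f:\A\to\B$ is a map on objects with
$\A(a,a')\leq\B(fa,fa')$. We write $f\leq g$ if $I\leq\B(fa,ga)$ for all $a$.
This defines the 2-category $\Vcat$. All our 2-categories have preorders as
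homs, so a \emph{2-functor} is a functor that is monotone on homs.

\begin{definition}
A \emph{module} $R:\A\mto\B$ is a family of elements $R(b,a)$ of $\V$ such that
\begin{equation}
\label{eq:module}
\B(b',b)\tensor R(b,a)\leq R(b',a),
\qquad
R(b,a)\tensor\A(a,a')\leq R(b,a').
\end{equation}
Modules are ordered pointwise and composed by
$(S\cdot R)(c,a)=\bigvee_b S(c,b)\tensor R(b,a)$, with identities
$\A({-},{-})$. They form a poset-enriched category $\Vmod$.
\end{definition}

In a poset-enriched category, $l\dashv r$ means $1\leq r\cdot l$ and
$l\cdot r\leq 1$. Adjunctions compose, and 2-functors preserve them. Right
adjoints are unique: if also $l\dashv r'$, then
$r\leq r'\cdot l\cdot r\leq r'$, and symmetrically.

A functor $f:\A\to\B$ gives modules $f_\diamond:\A\mto\B$ and
$f^\diamond:\B\mto\A$ by
$$
f_\diamond(b,a)=\B(b,fa),
\qquad
f^\diamond(a,b)=\B(fa,b).
$$
Composing with them is substitution:
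\begin{equation}
\label{eq:subst}
(R\cdot g_\diamond)(b,x)=R(b,gx),
\qquad
(f^\diamond\cdot R)(x,a)=R(fx,a).
\end{equation}
Indeed, by~\eqref{eq:module} each right-hand side bounds all terms of the join
on the left, and the term indexed by $gx$, respectively $fx$, attains the
bound. It follows that $({-})_\diamond:\Vcat\to\Vmod$ is a 2-functor, equal to
the identity on objects, and that
$(f\cdot g)^\diamond=g^\diamond\cdot f^\diamond$. The inequalities
$\A(a,a')\leq\B(fa,fa')$ and $\B(b,fa)\tensor\B(fa,b')\leq\B(b,b')$ say that
$f_\diamond\dashv f^\diamond$.

\begin{definition}
An \emph{extension} of a 2-functor $F:\Vcat\to\KK$ is a 2-functor
$G:\Vmod\to\KK$ with $G\cdot({-})_\diamond=F$. A \emph{relation lifting} of a
2-functor $T:\Vcat\to\Vcat$ is an extension $\ol{T}:\Vmod\to\Vmod$ of
$({-})_\diamond\cdot T$.
\end{definition}

A \emph{presheaf} on $\B$ is a map $\varphi$ from the objects of $\B$ to $\V$
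such that $\B(b',b)\tensor\varphi b\leq\varphi b'$. Presheaves form a set, and
they are the objects of the category $\LL\B=[\B^\op,\V]$ with
$$
\LL\B(\varphi,\psi)=\bigwedge_b\,[\varphi b,\psi b].
$$
The \emph{Yoneda embedding} $\yon_\B:\B\to\LL\B$ sends $b$ to $\B({-},b)$.

\begin{lemma}[Yoneda]
\label{lem:yoneda}
For each module $R:\A\mto\B$ there is exactly one functor
$\wh{R}:\A\to\LL\B$, the \emph{transpose} of $R$, such that
$$
R=\yon_\B^\diamond\cdot\wh{R}_\diamond .
$$
The assignment $R\mapsto\wh{R}$ is monotone.
\end{lemma}

\begin{proof}
We have $\LL\B(\yon_\B b,\varphi)=\bigwedge_{b'}[\B(b',b),\varphi b']=\varphi b$.
Here $\geq$ is the presheaf condition, and $\leq$ follows by taking $b'=b$. So
by~\eqref{eq:subst} every functor $h:\A\to\LL\B$ satisfies
$(\yon_\B^\diamond\cdot h_\diamond)(b,a)=(ha)(b)$. The required equation
therefore amounts to $\wh{R}a=R({-},a)$, which is monotone in $R$. The two
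inequalities~\eqref{eq:module} say that each $\wh{R}a$ is a presheaf and that
$\wh{R}$ is a functor.
\end{proof}

\section{The relation lifting via presheaves}
\label{sec:lifting}

\subsection*{The exact square on a span}

\begin{definition}
A square of functors
\begin{equation}
\label{eq:square}
\vcenter{\xymatrix{
\W \ar[r]^-{q} \ar[d]_{p} \ar@{}[dr]|{\nearrow} & \A \ar[d]^{g} \\
\B \ar[r]_-{f} & \E
}}
\end{equation}
with $f\cdot p\leq g\cdot q$ is \emph{exact} if
$\E(fb,ga)=\bigvee_w\B(b,pw)\tensor\A(qw,a)$ for all $b$ and $a$, that is, if
\begin{equation}
\label{eq:exact}
f^\diamond\cdot g_\diamond=p_\diamond\cdot q^\diamond .
\end{equation}
\end{definition}

The inequality $f\cdot p\leq g\cdot q$ never needs a separate check:
evaluating~\eqref{eq:exact} at $(pw,qw)$ gives $I\leq\E(fpw,gqw)$.

\begin{lemma}
\label{lem:square}
For any functors $p:\W\to\B$ and $q:\W\to\A$ there is an exact square
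$$
\xymatrix{
\W \ar[r]^-{q} \ar[d]_{p} \ar@{}[dr]|{\nearrow} & \A \ar[d]^{h} \\
\B \ar[r]_-{\yon_\B} & \LL\B
}
$$
\end{lemma}

\begin{proof}
Let $h$ be the transpose of $p_\diamond\cdot q^\diamond$. Then
$\yon_\B^\diamond\cdot h_\diamond=p_\diamond\cdot q^\diamond$.
\end{proof}

\begin{example}
For preorders, $\LL\B$ consists of the lower sets of $\B$, and $ha$ is the
lower set generated by $\{pw\mid qw\leq a\}$.
\end{example}

\subsection*{The universal property}

\begin{definition}
\label{def:bc}
Let $\KK$ be enriched in posets. We call a 2-functor $F:\Vcat\to\KK$ a
\emph{Beck-Chevalley 2-functor} if
\begin{enumerate}[(1)]
\item
for every functor $f$, the arrow $f_*:=Ff$ has a right adjoint $f^*$, and
\item
for every exact square~\eqref{eq:square} we have
$f^*\cdot g_*=p_*\cdot q^*$.
\end{enumerate}
\end{definition}

Thus in an equation of the form~\eqref{eq:exact} we may replace diamonds by
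stars. Since right adjoints are unique, $1^*=1$ and
$(f\cdot g)^*=g^*\cdot f^*$.

\begin{proposition}
\label{prop:main}
Every Beck-Chevalley 2-functor $F$ has an extension $F^\sharp$, given by
$F^\sharp\A=F\A$ and
\begin{equation}
\label{eq:def}
F^\sharp(\yon_\B^\diamond\cdot r_\diamond)=\yon_\B^*\cdot r_*
\qquad\mbox{for } r:\A\to\LL\B .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:yoneda}, this defines $F^\sharp$ on all modules, and
$F^\sharp$ is monotone.
\begin{enumerate}[(1)]
\item
\emph{Any cospan computes $F^\sharp$.}
Let $f:\B\to\E$ and $g:\A\to\E$ be functors. Lemma~\ref{lem:square}, applied to
the span $(1_\B,f)$, gives $h:\E\to\LL\B$ with
$$
\yon_\B^\diamond\cdot h_\diamond=f^\diamond,
\qquad\mbox{hence}\qquad
\yon_\B^*\cdot h_*=f^* .
$$
By~\eqref{eq:def},
\begin{equation}
\label{eq:cospan}
F^\sharp(f^\diamond\cdot g_\diamond)
=F^\sharp\bigl(\yon_\B^\diamond\cdot(h\cdot g)_\diamond\bigr)
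=\yon_\B^*\cdot h_*\cdot g_*
=f^*\cdot g_* .
\end{equation}
For $f=1$ this reads $F^\sharp(g_\diamond)=Fg$. So
$F^\sharp\cdot({-})_\diamond=F$, and in particular $F^\sharp$ preserves
identities.

\item
\emph{$F^\sharp$ preserves composition.}
Write $R:\A\mto\B$ and $S:\B\mto\C$ as $R=\yon_\B^\diamond\cdot r_\diamond$ and
$S=\yon_\C^\diamond\cdot s_\diamond$. Lemma~\ref{lem:square}, applied to the
span $(s,\yon_\B)$, gives the exact square in
$$
\xymatrix@R=1.1pc{
\C \ar[dr]_{\yon_\C} & & \B \ar[dl]_{s} \ar[dr]^{\yon_\B} & & \A \ar[dl]^{r} \\
& \LL\C \ar[dr]_{\yon_{\LL\C}} & \leq & \LL\B \ar[dl]^{k} & \\
& & \LL\LL\C & &
}
$$
That is,
$$
\yon_{\LL\C}^\diamond\cdot k_\diamond=s_\diamond\cdot\yon_\B^\diamond,
\qquad\mbox{hence}\qquad
\yon_{\LL\C}^*\cdot k_*=s_*\cdot\yon_\B^* .
$$
The first equation gives
$S\cdot R=(\yon_{\LL\C}\cdot\yon_\C)^\diamond\cdot(k\cdot r)_\diamond$.
By~\eqref{eq:cospan} and the second equation,
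\[
F^\sharp(S\cdot R)
=\yon_\C^*\cdot\yon_{\LL\C}^*\cdot k_*\cdot r_*
=\yon_\C^*\cdot s_*\cdot\yon_\B^*\cdot r_*
=F^\sharp(S)\cdot F^\sharp(R).
\qedhere
\]
\end{enumerate}
\end{proof}

\begin{theorem}
\label{th:universal}
Let $\KK$ be enriched in posets. A 2-functor $F:\Vcat\to\KK$ has an extension
if and only if it is a Beck-Chevalley 2-functor. The extension is then unique.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:main}. Now let $G$ be any extension of
$F$. It sends $f_\diamond$ to $f_*$ and preserves the adjunction
$f_\diamond\dashv f^\diamond$. So $f^*$ exists and equals $G(f^\diamond)$.
Applying $G$ to~\eqref{eq:exact} gives $f^*\cdot g_*=p_*\cdot q^*$. Applying
$G$ to $\yon_\B^\diamond\cdot r_\diamond$ gives $\yon_\B^*\cdot r_*$, so
$G=F^\sharp$.
\end{proof}

\begin{corollary}[\bf The extension theorem]
\label{cor:extension}
For a 2-functor $T:\Vcat\to\Vcat$, these conditions are equivalent:
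\begin{enumerate}[\rm(1)]
\item $T$ has a relation lifting.
\item $T$ has exactly one relation lifting.
\item $T$ preserves exact squares (the Beck-Chevalley Condition).
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:universal} to $\KK=\Vmod$ and
$F=({-})_\diamond\cdot T$. The module $f_*=(Tf)_\diamond$ always has the right
adjoint $f^*=(Tf)^\diamond$. The equation $f^*\cdot g_*=p_*\cdot q^*$ then says
that the image of~\eqref{eq:square} under $T$ is exact.
\end{proof}

\begin{remark}
The universal property in \cite[Theorem~5.10]{bkpv} lists one more condition:
$j^*\cdot j_*=1$ whenever $j$ is fully faithful, that is, whenever
$j^\diamond\cdot j_\diamond=1$. This is the case $f=g=j$, $p=q=1$ of
Definition~\ref{def:bc}(2). So Theorem~\ref{th:universal} contains that result.
\end{remark}

\begin{remark}
\label{rem:collage}
By~\eqref{eq:cospan}, if $R(b,a)=\E(fb,ga)$ for some cospan $(f,\E,g)$, then
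$$
\ol{T}(R)(B,A)=T\E\bigl(Tf(B),Tg(A)\bigr)
$$
for all $B$ in $T\B$ and $A$ in $T\A$. One such cospan is the \emph{collage}
$(i_0,\Coll{R},i_1)$. It consists of disjoint full copies of $\B$ and $\A$,
with hom-object $R(b,a)$ from $b$ to $a$ and $\bot$ from $a$ to $b$. This
choice gives the formula of \cite[Remark~5.12]{bkpv}.
\end{remark}

\section{Two further characterisations}
\label{sec:further}

The proof of the extension theorem is complete. We add short proofs of the
remaining criteria of~\cite{bkpv}, to show that they too need no calculus of
cofibrations. Fix a 2-functor $T:\Vcat\to\Vcat$, and write
$f_*=(Tf)_\diamond$ and $f^*=(Tf)^\diamond$.

Put $\ev_\A=\yon_\A^\diamond$. The presheaf monad $(\LL,\yon,\mult)$ is given by
transposes: for $f:\A\to\B$, the functors $\LL f$, $\yon_\A$ and $\mult_\A$ are
determined by
\begin{equation}
\label{eq:monad}
\ev_\B\cdot(\LL f)_\diamond=f_\diamond\cdot\ev_\A,
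\qquad
\ev_\A\cdot(\yon_\A)_\diamond=1,
\qquad
\ev_\A\cdot(\mult_\A)_\diamond=\ev_\A\cdot\ev_{\LL\A}.
\end{equation}

\subsection*{Distributive laws}
A \emph{distributive law} of $T$ over $\LL$ is a natural transformation
$\delta:T\LL\to\LL T$ such that $\delta\cdot T\yon=\yon T$ and
$\delta\cdot T\mult=\mult T\cdot\LL\delta\cdot\delta\LL$. The bijection below is
\cite[Corollary~3.14]{bkpv}. Its proof is the usual one for Kleisli
categories~\cite{mulry}, written out for modules.

\begin{proposition}
Relation liftings of $T$ correspond bijectively to distributive laws of $T$
over $\LL$. Hence there is exactly one such law if $T$ preserves exact squares,
and none otherwise.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:yoneda}, functors $\delta_\A:T\LL\A\to\LL T\A$ correspond to
modules $D_\A=\ev_{T\A}\cdot(\delta_\A)_\diamond$. Apply the injective map
$\ev\cdot({-})_\diamond$ to the naturality equation and to the two axioms, and
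simplify by~\eqref{eq:monad}. They become
\begin{equation}
\label{eq:law}
D_\B\cdot(\LL f)_*=f_*\cdot D_\A,
\qquad
D_\A\cdot(\yon_\A)_*=1,
\qquad
D_\A\cdot(\mult_\A)_*=D_\A\cdot D_{\LL\A}.
\end{equation}
Given a lifting $\ol{T}$, put $D_\A=\ol{T}(\ev_\A)$. Then~\eqref{eq:law} is the
image of~\eqref{eq:monad} under $\ol{T}$.

Given $D$ satisfying~\eqref{eq:law}, put $\ol{T}(R)=D_\B\cdot\wh{R}_*$ for
$R:\A\mto\B$. This is monotone in $R$. By~\eqref{eq:monad}, the transpose of
$f_\diamond$ is $\yon_\B\cdot f$, and the transpose of $S\cdot R$ is
$\mult_\C\cdot\LL\wh{S}\cdot\wh{R}$. Therefore $\ol{T}(f_\diamond)=f_*$ and
$$
\ol{T}(S\cdot R)
=D_\C\cdot D_{\LL\C}\cdot(\LL\wh{S})_*\cdot\wh{R}_*
=D_\C\cdot\wh{S}_*\cdot D_\B\cdot\wh{R}_*
=\ol{T}(S)\cdot\ol{T}(R).
$$
The two constructions are mutually inverse, because
$R=\ev_\B\cdot\wh{R}_\diamond$ and the transpose of $\ev_\A$ is the identity.
The last assertion follows from Corollary~\ref{cor:extension}.
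\end{proof}

\subsection*{Cocomma squares}
The \emph{cocomma square} of a span $(p,q)$ is the universal
square~\eqref{eq:square} with $f\cdot p\leq g\cdot q$. Its cospan $(i_0,i_1)$
is the collage of $p_\diamond\cdot q^\diamond$. Indeed, a functor out of this
collage is a pair $(f,g)$ with
$p_\diamond\cdot q^\diamond\leq f^\diamond\cdot g_\diamond$, and by adjunction
this inequality is equivalent to $f\cdot p\leq g\cdot q$. In particular,
cocomma squares are exact. The next statement is the equivalence of (1) and (3)
in \cite[Proposition~5.16]{bkpv}.

\begin{proposition}
$T$ preserves exact squares if and only if it preserves fully faithful functors
and sends cocomma squares to exact squares.
\end{proposition}

\begin{proof}
Both conditions ask that certain exact squares be preserved, so they are
necessary. Assume that they hold, and take any cospan $f:\B\to\E$,
$g:\A\to\E$. Let $h:\E\to\LL\B$ be the transpose of $f^\diamond$. Comparing the
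corresponding modules by means of~\eqref{eq:monad} and
$f_\diamond\dashv f^\diamond$, we find
$$
\yon_\B\leq h\cdot f,
\qquad
\LL f\cdot\yon_\B=\yon_\E\cdot f,
\qquad
\LL f\cdot h\leq\yon_\E .
$$
Now use the units of $h_*\dashv h^*$ and $(\LL f)_*\dashv(\LL f)^*$, and the
fact that $u\leq v$ implies $v^*\leq u^*$:
$$
f^*
\leq(h\cdot f)^*\cdot h_*
\leq\yon_\B^*\cdot h_*
\leq(\LL f\cdot\yon_\B)^*\cdot(\LL f\cdot h)_*
\leq f^*\cdot\yon_\E^*\cdot(\yon_\E)_*
=f^* .
$$
The last step holds because $T\yon_\E$ is fully faithful (compare the flatness
criterion of~\cite{lt}). Thus $f^*\cdot g_*=\yon_\B^*\cdot(h\cdot g)_*$. Since
$h\cdot g$ is the transpose of $f^\diamond\cdot g_\diamond$, the module
$f^*\cdot g_*$ depends only on $f^\diamond\cdot g_\diamond$.

If~\eqref{eq:square} is exact, then $(f,g)$ and the cocomma cospan $(i_0,i_1)$
of $(p,q)$ represent the same module. Hence
$f^*\cdot g_*=i_0^*\cdot(i_1)_*=p_*\cdot q^*$.
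\end{proof}

\section{Conclusion}

The extension theorem and the universal property of $\Vmod$ follow from the
Yoneda Lemma, read as a supply of exact squares. The only construction on
categories in the proof is $\B\mapsto\LL\B$. Theorem~\ref{th:universal} and
Corollary~\ref{cor:extension} therefore hold, with the same proofs, for any
full sub-2-category of $\Vcat$ that is closed under $\LL$, together with the
modules between its objects. Posets, inside preorders, are one example.

\end{document}
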